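\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{question*}{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F_2}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\RP}{\mathbb RP}
\newcommand{\HF}{H\underline{\mathbb F_2}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cls}{\frac{\theta}{\rho^k\tau^n}}
\newcommand{\tqed}{\leavevmode\unskip\penalty9999\hbox{}\nobreak\hfill\quad\hbox{$\triangleleft$}}

\begin{document}

\title[A short proof of the $RO(C_2)$-graded Hurewicz theorem]
{A short proof of the Hurewicz theorem for $RO(C_2)$-graded equivariant homology}
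\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Li, Lu, Ma, Wu, Xu, Yang and Zhang proved that the class $\cls$ in the
coefficients of $\HF$ comes from the $C_2$-equivariant sphere exactly when $S^n$
carries $k$ independent vector fields.

We prove this with one exact sequence and one evaluation of an Adams operation on
an equivariant Bott class. Adams' solution of the vector field problem, on which
the earlier proofs rest, is not assumed, and is recovered along the way.

The same exact sequence gives a short proof of their second theorem, that the
$0$-line of the genuine $C_2$-equivariant Adams spectral sequence supports
differentials of every length. Here we need only the ordinary Leibniz rule and a
calculation in Brown--Peterson cohomology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ordinary homology sees nothing of the stable stems beyond the degree of a map.
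Equivariant homology sees more, because its coefficients are indexed by
representations and are nonzero in infinitely many degrees. For the group $C_2$
and the constant Mackey functor $\underline{\F}$, these coefficients are
\cite{HK01}
\[
\pi^{C_2}_\star\HF=\F[\rho,\tau]\oplus\bigoplus_{k,n\ge0}\F\Bigl\{\cls\Bigr\}.
\]
The two summands are called the \emph{positive cone} and the \emph{negative cone}.

\begin{question*}
Which of these classes are represented by stable equivariant maps between
representation spheres? \tqed
\end{question*}

The answer was found by Guo, Li, Lu, Ma, Wu, Xu, Yang and Zhang \cite{GLL26}.
Write $\nu$ for the $2$-adic valuation, and let $\psi(m)=8d+2^c$ be the
Radon--Hurwitz number, where $\nu(m)=4d+c$ and $0\le c\le3$.

\begin{thmx}[\cite{GLL26}]\label{thmA}
For $k,n\ge0$, the following are equivalent.
\begin{enumerate}
\item There are $k$ pointwise linearly independent vector fields on $S^n$.
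\item The Hurewicz image of $\HF$ contains $\cls$.
\item $k<\psi(n+1)$. \tqed
\end{enumerate}
\end{thmx}

The equivalence of (1) and (3) is Adams' theorem \cite{Ada62}. We know of three
proofs that (2) is equivalent to them, and each takes that theorem as input. Two
are in \cite{GLL26}. One of these combines the $\rho$-Bockstein spectral sequence
with Ma's comparison of genuine, Borel and classical Adams spectral sequences
\cite{Ma26}. The other uses explicit quadratic maps, an equivariant suspension
theorem, and results of James \cite{Jam59} and Atiyah \cite{Ati61}. The third is
due to M.~Adams, Bhattacharya, Bhattacherjee and Waugh \cite{ABBW26}, and is the
closest to ours. They compute the Hurewicz image of the cofibers of powers of the
Euler class, using the Behrens--Shah self-equivalences \cite{BS20} and Adams'
non-splitting theorem for stunted projective spaces, and then pass to the sphere
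along the pinch maps.

The second main result of \cite{GLL26} concerns the classes that fail to lift.

\begin{thmx}[\cite{GLL26}]\label{thmB}
Every integer $r\ge2$ is the length of a nonzero differential leaving the
$0$-line of the genuine $C_2$-equivariant Adams spectral sequence of the sphere.
\tqed
\end{thmx}

We give short proofs of both theorems. They are simpler than the earlier ones in
three ways.
\begin{enumerate}
\item A single connecting homomorphism replaces the desuspensions, the
self-equivalences and the comparison theorems.
\item About vector fields we quote only the linear algebra of Hurwitz and Radon.
The upper bound in Theorem~\ref{thmA} is proved here, directly from Bott
periodicity.
\item Theorem~\ref{thmB} is proved for all $r$ at once. We do not use machine
computations, the Lambda algebra, the image of $J$, vanishing lines, or the
synthetic methods of \cite{LWX25}.
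\end{enumerate}

\subsection{The equivariant Hurewicz image}

As in \cite{GLL26}, the bidegree $(s,w)$ stands for $(s-w)+w\sigma$, where
$\sigma$ is the sign representation. Thus $|\rho|=(-1,-1)$, $|\tau|=(0,-1)$ and
$|\cls|=(k,k+n+2)$. The full answer to the Question is
\cite[Theorem~1.2]{GLL26}, which we also reprove.

\begin{theorem}[Theorem~\ref{thm:image}]\label{intro:image}
The Hurewicz image of $\HF$ is spanned by the powers of $\rho$ and the classes
$\cls$ with $k<\psi(n+1)$. \tqed
\end{theorem}

The proof of Theorem~\ref{thmA} is the cycle of implications in
Figure~\ref{fig:cycle}.

\begin{figure}[ht]
\[
\begin{tikzcd}[column sep=huge,row sep=large]
k\text{ vector fields on }S^n
  \arrow[r,Rightarrow,"\text{Lemma~\ref{lem:fields}}"]
& \cls\text{ lifts to the sphere}
  \arrow[d,Rightarrow,"\text{Lemma~\ref{lem:bound}}"]\\
& k<\psi(n+1)\arrow[ul,Rightarrow,"\text{Hurwitz--Radon}"]
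\end{tikzcd}
\]
\caption{The proof of Theorem~\ref{thmA}}\label{fig:cycle}
\end{figure}

The ingredients have a long history. The connecting homomorphism is the pinch map
of \cite{ABBW26}, and it already relates equivariant stems to split bottom cells
in \cite[Lemma~7.4.5]{BCQ25}. What we add is the observation that, in the relevant
degree, it is onto for \emph{every} connective spectrum, so that one lemma serves
for both theorems. Lemma~\ref{lem:fields} is a classical construction; see
\cite{Woo73}. Lemma~\ref{lem:bound} is Adams' $K$-theoretic obstruction in the form
given to it by Bott \cite{Bot62}, computed here in $RO(C_2)$. For related uses of
equivariant $K$-theory, see \cite{Lan69,Bal23}.

\subsection{Adams differentials on the $0$-line}

In \cite{GLL26}, Theorem~\ref{thmB} is obtained from the first class in each
$\rho$-tower that fails to lift, namely the one with $k=\psi(n+1)$. We take $k$
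much larger, where the pattern is more regular.

\begin{theorem}[Theorem~\ref{thm:length}]\label{intro:length}
Suppose that $r\ge2$, $2^{a-2}\ge r$ and $\nu(n+1)=a+r-1$. Then $\cls$ supports a
nonzero $d_r$ whenever $2^a+2(r-1)\le k<2^{a+1}$. \tqed
\end{theorem}

These are the lengths that \cite[Conjecture~1.5]{GLL26} leads one to expect. We do
not identify the targets, and we do not reprove the differentials at
$k=\psi(n+1)$ found in \cite{GLL26}.

\subsection{Notation}
\begin{itemize}
\item $G$: the group $C_2$;
\item $\Sph$: the sphere spectrum, equivariant or not according to context;
\item $Y^i(X)$: the group $[\Sigma^\infty X,\Sigma^iY]^G$, for a $G$-spectrum $Y$
and a based $G$-space $X$;
\item $m$: the integer $n+1$;
\item $L$: the tautological line bundle over $\RP^k$;
\item $T=T_m$: the Thom space of $mL$;
\item $U=U_m$: the Thom class, which generates $\widetilde H^m(T;\F)\cong\F$;
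\item $\Psi^3$: the third Adams operation;
\item $\varphi(k)$: the number of integers $0<i\le k$ with
$i\equiv0,1,2,4\pmod 8$.
\end{itemize}
Since $\psi(m)$ is the $(\nu(m)+1)$-st positive integer in these four residue
classes,
\begin{equation}\label{eq:RH}
k<\psi(m)\iff\varphi(k)\le\nu(m).
\end{equation}

\subsection{Organization}
Section~\ref{sec:prelim} sets up the exact sequence and recalls Bott periodicity.
Section~\ref{sec:image} proves Theorem~\ref{thmA} and Theorem~\ref{intro:image};
nothing after it is needed for them. Section~\ref{sec:diff} proves
Theorem~\ref{intro:length} and Theorem~\ref{thmB}, using a calculation that is
carried out in Section~\ref{sec:BP}.

\section{Preliminaries on \texorpdfstring{$C_2$}{C2}-equivariant cohomology}
\label{sec:prelim}

Let $X=S((k+1)\sigma)_+\wedge S^{m\sigma}$. The action is free away from the base
point, and $X/G=T$. We use two standard facts about free complexes
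\cite[Chapter~II]{LMS86}. A map of $G$-spectra that is an underlying equivalence
induces an isomorphism on the cohomology of $X$. If $Z$ is an ordinary spectrum
inflated to a $G$-spectrum, then $Z^*(X)\cong Z^*(T)$, naturally in $Z$.

The unit of $\HF$ factors through an underlying equivalence $H\F\to\HF$ from the
inflation of $H\F$. Hence $\HF^m(X)=\F\{U\}$.

\begin{prop}\label{prop:lift}
Let $Y$ be a connective $G$-spectrum with a map $Y\to\HF$. Then $\cls$ lifts to
$\pi^G_\star Y$ if and only if $U$ lifts to $Y^m(X)$.
\end{prop}

\begin{proof}
The cofiber sequence $X\to S^{m\sigma}\to S^{(m+k+1)\sigma}$ gives an exact
sequence
\[
Y^m(X)\xrightarrow{\ \partial\ }Y^{m+1}\bigl(S^{(m+k+1)\sigma}\bigr)
\longrightarrow Y^{m+1}(S^{m\sigma}),
\]
natural in $Y$, whose middle term is $\pi^G_{k,k+n+2}Y$. The last term vanishes,
since $Y$ is connective and $S^{m\sigma}$ has dimension $m$. So $\partial$ is onto.
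For $Y=\HF$ it is a surjection $\F\{U\}\to\F\{\cls\}$, hence a bijection. The claim
follows by naturality.
\end{proof}

Taking $Y=\Sph$ gives the following.

\begin{cor}\label{cor:odd}
The class $\cls$ is in the Hurewicz image if and only if some stable map
$T\to S^m$ has odd degree on the bottom cell. \tqed
\end{cor}

We also use equivariant Bott periodicity. If $8\mid N$, the action of $G$ on
$N\sigma$ lifts to $\operatorname{Spin}(N)$. The generator acts as $+1$ on one
real half-spin representation and as $-1$ on the other, and each has dimension
$2^{N/2-1}$. The periodicity theorem for spin representations therefore reads as
follows.

\begin{prop}[\cite{Ati68}]\label{prop:bott}
For $8\mid N$ there is a class $b_N\in KO_G^0(S^{N\sigma})$ such that
multiplication by $b_N$ is an isomorphism
$KO_G^*(B_+)\cong KO_G^*(B_+\wedge S^{N\sigma})$ for every compact $G$-space $B$.
Its underlying class generates $\widetilde{KO}(S^N)$, and its restriction to $S^0$
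is $\pm2^{N/2-1}(1-\sigma)\in RO(G)$. \tqed
\end{prop}

\section{The Hurewicz image of \texorpdfstring{$\HF$}{HF2}}\label{sec:image}

\subsection{The negative cone}

\begin{lemma}\label{lem:fields}
If $S^{m-1}$ has $k$ independent vector fields, then some stable map $T\to S^m$
has degree $\pm1$ on the bottom cell.
\end{lemma}

\begin{proof}
Make the fields $\xi_1,\dots,\xi_k$ orthonormal, and put $\xi_0(y)=y$. For
$\lambda\in S^k$, the map $\mu_\lambda=\sum_i\lambda_i\xi_i$ takes $S^{m-1}$ to
itself. It is homotopic to $\pm\mathrm{id}$, as one sees by moving $\lambda$ to
$(\pm1,0,\dots,0)$. Extend it radially to $S^m$. Since
$\mu_{-\lambda}=-\mu_\lambda$, the formula
$(\lambda,y)\mapsto(\lambda,\mu_\lambda(y))$ descends to a map
$\RP^k_+\wedge S^m\to T$. This map has degree $\pm1$ on each fiber, so it is a
stable equivalence by induction over the cells of $\RP^k$. Compose its inverse
with the projection to $S^m$.
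\end{proof}

For the converse we need the real $K$-theory of $\RP^k$
\cite[Theorem~7.4]{Ada62}, which follows quickly from
Proposition~\ref{prop:bott}.

\begin{lemma}\label{lem:KO}
The group $\widetilde{KO}(\RP^k)$ is cyclic of order $2^{\varphi(k)}$, generated by
$1-L$.
\end{lemma}

\begin{proof}
Choose $N>k$ divisible by $8$. We have
$KO_G^1(S^{N\sigma})\cong RO(G)\otimes\pi_{-1}KO=0$. So the cofiber sequence
$S(N\sigma)_+\to S^0\to S^{N\sigma}$ gives
\[
KO(\RP^{N-1})=RO(G)/\bigl(2^{N/2-1}(1-\sigma)\bigr),\qquad\sigma\mapsto L.
\]
This is the claim for $\RP^{N-1}$, as $\varphi(N-1)=N/2-1$.

For $0<i\le l$, the group $H^i(\RP^l;\pi_iKO)$ has order $2$ if
$i\equiv0,1,2,4\pmod8$ and is zero otherwise. The skeletal filtration then shows
that $\widetilde{KO}(\RP^k)$ has at most $2^{\varphi(k)}$ elements, and that the
restriction from $\RP^{N-1}$ has at most $2^{\varphi(N-1)-\varphi(k)}$ elements in
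its kernel. The restriction is therefore onto, with image of order
$2^{\varphi(k)}$.
\end{proof}

\begin{lemma}\label{lem:bound}
If a stable map $f\colon T\to S^m$ has odd degree on the bottom cell, then
$k<\psi(m)$.
\end{lemma}

\begin{proof}
Put $j=\nu(m)$, and let $\alpha=w_1(L)$. Since $U$ is pulled back from a sphere,
$0=Sq^{2^j}U=\binom m{2^j}\alpha^{2^j}U=\alpha^{2^j}U$. Thus $k<2^j$. This is the
claim when $j\le3$, so assume that $8\mid m$.

Write $\Psi^3b_m=\chi b_m$ with $\chi\in RO(G)$. Forgetting the action gives
$\dim\chi=3^{m/2}$. Restricting to $S^0$ gives $\chi\cdot(1-\sigma)=1-\sigma$,
because $\Psi^3$ fixes $RO(G)$. Hence
\[
\chi=3^{m/2}-c\,(1-\sigma),\qquad c=\tfrac12(3^{m/2}-1).
\]
As $m/2$ is even, $\nu(3^{m/2}-1)=\nu(m/2)+2$, and so $\nu(c)=j$.

Now localize at $2$, so that $\Psi^3$ is a stable operation. The group
$\widetilde{KO}(T)=KO_G^0(X)$ is free over $KO(\RP^k)$ on $b_m$. The Bott class of
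$S^m$ pulls back along $f$ to $gb_m$, where $g$ has odd rank and is therefore a
unit. By Lemma~\ref{lem:KO}, $\Psi^3g=g$. So naturality of $\Psi^3$ gives
$g\chi=3^{m/2}g$, that is, $c\,(1-L)=0$. By Lemma~\ref{lem:KO} again,
$\varphi(k)\le j$, and \eqref{eq:RH} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
In view of Corollary~\ref{cor:odd}, Lemma~\ref{lem:fields} shows that (1) implies
(2), and Lemma~\ref{lem:bound} shows that (2) implies (3). The Hurwitz--Radon
matrices provide $\psi(m)-1$ orthonormal linear vector fields on $S^{m-1}$
\cite{Eck43}, so (3) implies (1).
\end{proof}

\subsection{The positive cone}

\begin{theorem}[Theorem~\ref{intro:image}]\label{thm:image}
The Hurewicz image of $\HF$ is spanned by the powers of $\rho$ and the classes
$\cls$ with $k<\psi(n+1)$.
\end{theorem}

\begin{proof}
Each bidegree contains at most one nonzero class, so only the monomials
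$\rho^i\tau^j$ remain to be considered. The inclusion $S^0\to S^\sigma$ represents
$\rho$. Let $j>0$. Since $\rho^i\tau^j$ is not $\rho$-power torsion, its image in
$\pi_j\Phi^G\HF$ is nonzero. But the unit $\Sph\to\Phi^G\HF$ factors through $H\F$,
so it vanishes on $\pi_j$. Thus $\rho^i\tau^j$ does not lift.
\end{proof}

\section{Genuine \texorpdfstring{$C_2$}{C2}-equivariant Adams differentials of
every length}\label{sec:diff}

Let $I_G$ and $I$ be the fibers of $\Sph\to\HF$ and $\Sph\to H\F$. Their smash
powers form the genuine and the classical Adams towers. A class in $\pi^G_\star\HF$
survives to $E_r$ exactly when it lifts to $\Sph/I_G^r$. It supports a nonzero
$d_r$ exactly when, in addition, it does not lift to $\Sph/I_G^{r+1}$. The same
holds for $U$ and $I$ in the classical Adams spectral sequence
\begin{equation}\label{eq:ASS}
\Ext_{\mathcal A}(\F,\widetilde H^*T)\Longrightarrow[T,\Sph]_*.
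\end{equation}

\begin{prop}\label{prop:compare}
The class $\cls$ survives to $E_r$ if and only if $U$ survives to $E_r$ in
\eqref{eq:ASS}.
\end{prop}

\begin{proof}
The unit of $\HF$ is onto on the Mackey functor $\underline\pi_0$. So $I_G$ is
connective, and Proposition~\ref{prop:lift} applies to $Y=\Sph/I_G^r$. The map
$H\F\to\HF$ induces underlying equivalences $\Sph/I^r\to\Sph/I_G^r$, compatibly in
$r$. They identify $Y^m(X)$ with $(\Sph/I^r)^m(T)$.
\end{proof}

\begin{theorem}[Theorem~\ref{intro:length}]\label{thm:length}
Suppose that $r\ge2$, $2^{a-2}\ge r$ and $\nu(n+1)=a+r-1$. Then $\cls$ supports a
nonzero $d_r$ whenever $2^a+2(r-1)\le k<2^{a+1}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:compare} we may work with $U$. It survives to $E_r$ by
Lemma~\ref{lem:square} below. By Theorem~\ref{thm:BP}, its restriction to the Thom
space over $\RP^{2^a+2(r-1)}$ does not survive to $E_{r+1}$. Hence neither does
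$U$.
\end{proof}

\begin{lemma}\label{lem:square}
If $r\ge2$, $k<2^{a+1}$ and $\nu(m)\ge a+r-1$, then $U_m$ survives to $E_r$.
\end{lemma}

\begin{proof}
If $2^{a+1}\mid m$, then $Sq(U_m)=(1+\alpha)^mU_m=U_m$. This proves the case
$r=2$. It also shows that, for such $m$, the Thom isomorphism is
$\mathcal A$-linear. So it identifies the $E_2$-page of \eqref{eq:ASS} with the
commutative $\F$-algebra $\Ext_{\mathcal A}(\F,H^*\RP^k)$.

The diagonal $T_{2m}\to T_m\wedge T_m$ induces a pairing of Adams spectral
sequences \cite[Theorem~2.3.3]{Rav86}, which on $E_2$ is the product in this
algebra. If $U_m$ survives to $E_r$ with $r\ge2$, then so does $U_{2m}=U_m^2$, and
\[
d_r(U_{2m})=d_r(U_m)\,U_m+U_m\,d_r(U_m)=0.
\]
Thus $U_{2m}$ survives to $E_{r+1}$. The claim follows by induction on $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Given $r\ge2$, choose $a$ with $2^{a-2}\ge r$. Apply Theorem~\ref{thm:length} with
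$n=2^{a+r-1}-1$ and $k=2^{a+1}-1$.
\end{proof}

\section{The Brown--Peterson obstruction}\label{sec:BP}

In this section everything is nonequivariant and $2$-local.

\begin{theorem}\label{thm:BP}
Let $r\ge2$, let $q>2(r-1)$ be a power of $2$, and put $K=q+r-1$. If $k=2K$ and
$\nu(m)=\nu(q)+r$, then $U$ does not survive to $E_{r+1}$ in \eqref{eq:ASS}. \tqed
\end{theorem}

Theorem~\ref{thm:length} uses the case $q=2^{a-1}$. The idea is that survival
would give a lift of $U$ to $BP$ that is primitive modulo Adams filtration $r$,
and that a leading term calculation excludes such a lift. The comparison of the
Adams filtration with the coaction of $BP_*BP$ is in the spirit of \cite{Mil81}.

Let $E=BP\wedge BP$, so that $E_*=BP_*[t_1,t_2,\dots]$, and let
$\eta_L,\eta_R\colon BP\to E$ be the two units. We omit $\eta_L$ from the notation
and put $\delta=\eta_R-\eta_L$. Write $J=(v_1,v_2,\dots)$, in $BP_*$ or in $E_*$,
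and write $F^r$ for the classes of mod $2$ Adams filtration at least $r$. With the
Araki generators, and with $v_0=2$ and $t_0=1$, we have
\cite[Appendix~A2]{Rav86}
\begin{gather}
[2](x)=2x+v_1x^2+O(x^3),\label{eq:two}\\
\eta_R(v_i)\equiv\textstyle\sum_{j=0}^iv_jt_{i-j}^{2^j}
\pmod{(2,v_1,v_2,\dots)^2},\qquad\eta_R(v_1)\equiv v_1\pmod2.\label{eq:etaR}
\end{gather}
The complex orientation $x$ satisfies $\eta_R(x)=x\gamma(x)$ for a power series
$\gamma(x)=1\pm t_1x+O(x^2)$. We also write $x$ for the Euler class of
$L\otimes\mathbb C$. Then
\[
BP^*(\RP^{2l}_+)=BP_*[x]/\bigl(x^{l+1},[2](x)\bigr),
\]
and likewise for $E$.

\begin{lemma}\label{lem:even}
The Adams $E_2$-pages for $BP^*(\RP^{2l}_+)$ and $E^*(\RP^{2l}_+)$ lie in even
stems. If $l\ge1$, $p\in E_*$, and $px^l\in E^*(\RP^{2l}_+)$ lies in $F^r$, then
$p\in(2)+J^r$.
\end{lemma}

\begin{proof}
The spectrum $E$ is a wedge of even suspensions of $BP$. Filter $\RP^{2l}_+$ by its
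even skeleta. The filtration quotients are $S^0$ and mod $2$ Moore spectra, and the
cofiber sequences are short exact in mod $2$ cohomology. Each quotient contributes
an even suspension of $BP$ or $BP/2$, or a wedge of these. Their $E_2$-pages are
$\F[v_0,v_1,\dots]$ and $\F[v_1,v_2,\dots]$, with each $v_i$ in filtration $1$, and
lie in even stems. So the long exact sequences of $E_2$-pages are short exact, and
all the spectral sequences collapse.

In particular, the map from the top Moore quotient is injective on $E_\infty$, so
it preserves Adams filtration exactly. This map is
$E_*/2\to E^*(\RP^{2l}_+)$, $p\mapsto px^l$, and the Adams filtration on $E_*/2$ is
the $J$-adic one.
\end{proof}

\begin{lemma}\label{lem:primitive}
Let $k$ and $m$ be even. If $U$ survives to $E_{r+1}$, then it is the reduction of
a class $u\in BP^m(T)$ with $\delta u\in F^r$.
\end{lemma}

\begin{proof}
Let $\tilde u\in(\Sph/I^{r+1})^m(T)$ lift $U$, and let $Z$ be the function spectrum
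$F(T,\Sigma^mBP)$. The obstruction to lifting the image of $\tilde u$ in
$\pi_0(Z\wedge\Sph/I^r)$ to $\pi_0Z$ lies in $\pi_{-1}(Z\wedge I^r)$. It comes from
$\pi_{-1}(Z\wedge I^{r+1})$, so it has positive Adams filtration. In positive
filtration, the $E_2$-page of $Z\wedge I^r$ is that of $Z$ with the filtration
shifted by $r$. This vanishes in odd stems, by Lemma~\ref{lem:even} and the Thom
isomorphism. As $Z\wedge I^r$ is bounded below and of finite type, the obstruction
is zero.

Let $u\in\pi_0Z$ be a lift; it reduces to $U$. In $(E\wedge\Sph/I^r)^m(T)$, both
$\eta_Lu$ and $\eta_Ru$ become the image of $\tilde u$. So their difference lies
in $F^r$.
\end{proof}

The next lemma is a filtered version of the fact that the primitives in $BP_*/2$
are the polynomials in $v_1$ \cite{Lan73}.

\begin{lemma}\label{lem:algebra}
Let $q>2(r-1)$, $p\in BP_{2l}$ and $\epsilon\in\{0,1\}$. Suppose that
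\[
\delta p\equiv\epsilon\,v_1^{r-1}t_1^q\pmod{(2)+J^r}.
\]
Then $\epsilon=0$, and $p$ is congruent to a multiple of $v_1^l$ modulo $(2)+J^r$.
\end{lemma}

\begin{proof}
Work modulo $2$. Since $\delta(v_1^l)=0$, we may assume that $v_1^l$ does not occur
in $p$. The case $p=0$ is clear. Otherwise, let $s$ be the least number of factors
in a monomial of $p$, and let $p_s$ be the sum of the monomials with $s$ factors.

Map $E_*/2$ to $\F[v_1,t_1,t_2,\dots]$ by killing $v_2,v_3,\dots$. Then $p$ maps to
zero, and by \eqref{eq:etaR}, $\eta_R(v_i)$ maps to $v_1t_{i-1}^2$ modulo $v_1^2$.
Hence
\[
\delta p\longmapsto v_1^s\cdot p_s(1,t_1^2,t_2^2,\dots)\pmod{v_1^{s+1}}.
\]
The polynomial $p_s(1,t_1^2,t_2^2,\dots)$ is nonzero, and has degree at most $2s$
in the variables $t_i$. If $s<r$, the hypothesis forces $s=r-1$ and forces this
polynomial to be $t_1^q$, contrary to $q>2(r-1)$. So $s\ge r$. Then $p\in J^r$, and
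the display gives $\epsilon=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BP}]
Suppose that $U$ survives to $E_{r+1}$, and take $u$ as in
Lemma~\ref{lem:primitive}. Let $u_0$ be the $BP$ Thom class of
$mL=\frac m2(L\otimes\mathbb C)$, so that $\eta_R(u_0)=\gamma^{m/2}u_0$. After
scaling by a $2$-local unit, $u=(1+h)u_0$, where $h\in BP^0(\RP^{2K}_+)$ lies in the
ideal $(x)$. The Thom isomorphism comes from an equivalence of spectra, so it
preserves Adams filtration. Therefore
\begin{equation}\label{eq:prim}
(1+\eta_Rh)\,\gamma^{m/2}\equiv1+h\pmod{F^r}.
\end{equation}

Since $K<2q$, we have $x^{2q}=0$, and so $\gamma^q\equiv1+t_1^qx^q\pmod2$. Raise
this to the power $m/(2q)$, which has valuation $r-1$. We obtain
\[
\gamma^{m/2}\equiv1+2^{r-1}t_1^qx^q=1+v_1^{r-1}t_1^qx^K\pmod{2^r}.
\]
The equality uses \eqref{eq:two} and the relations $x^{K+1}=0=2x^K$. Thus
\eqref{eq:prim} becomes
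\begin{equation}\label{eq:star}
\delta h\equiv v_1^{r-1}t_1^qx^K\pmod{F^r}.
\end{equation}

Next, the class $z=[2](x)/x-2=v_1x+O(x^2)$ satisfies $\delta z=0$. Indeed,
$x\gamma(x)$ is an isomorphism between the two formal group laws over $E_*$. So
$\eta_R$ multiplies $[2](x)/x$ by the series $\gamma([2](x))/\gamma(x)$. This
series has constant term $1$, and $x$ annihilates $[2](x)/x$.

Among the solutions $h\in(x)$ of \eqref{eq:star}, choose one lying in $(x^l)$ with
$l\le K$ as large as possible. Write $h=px^l+O(x^{l+1})$ with $p\in BP_{2l}$. On
$\RP^{2l}$ we have $\delta h=(\delta p)x^l$. By \eqref{eq:star} and
Lemma~\ref{lem:even},
\[
\delta p\equiv\epsilon\,v_1^{r-1}t_1^q\pmod{(2)+J^r},
\]
where $\epsilon=1$ if $l=K$ and $\epsilon=0$ otherwise. Lemma~\ref{lem:algebra}
shows that $l<K$ and that $p\equiv cv_1^l+p'\pmod2$, with $c\in\Z$ and $p'\in J^r$.

Now $h-cz^l-p'x^l$ also solves \eqref{eq:star}, because $\delta(z^l)=0$ and
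$p'x^l\in F^r$. It lies in $(x^{l+1})$, because $2x^l$ does. This contradicts the
choice of $l$.
\end{proof}

\begin{thebibliography}{ABBW26}

\bibitem[ABBW26]{ABBW26}
M.~Adams, P.~Bhattacharya, A.~Bhattacherjee, and A.~Waugh,
\emph{New $C_2$-equivariant infinite families and the $\HF$-Hurewicz image},
arXiv:2611.16462, 2026.

\bibitem[Ada62]{Ada62}
J.~F. Adams, \emph{Vector fields on spheres},
Ann. of Math. (2) \textbf{75} (1962), 603--632.

\bibitem[Ati61]{Ati61}
M.~F. Atiyah, \emph{Thom complexes},
Proc. London Math. Soc. (3) \textbf{11} (1961), 291--310.

\bibitem[Ati68]{Ati68}
M.~F. Atiyah, \emph{Bott periodicity and the index of elliptic operators},
Quart. J. Math. Oxford (2) \textbf{19} (1968), 113--140.

\bibitem[Bal23]{Bal23}
W.~Balderrama, \emph{Equivalences of the form $\Sigma^VX\simeq\Sigma^WX$ in
equivariant stable homotopy theory}, arXiv:2306.11000, 2023.

\bibitem[BCQ25]{BCQ25}
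W.~Balderrama, D.~L. Culver, and J.~D. Quigley,
\emph{The motivic lambda algebra and motivic Hopf invariant one problem},
Geom. Topol. \textbf{29} (2025), 1489--1570.

\bibitem[Bot62]{Bot62}
R.~Bott, \emph{A note on the $KO$-theory of sphere-bundles},
Bull. Amer. Math. Soc. \textbf{68} (1962), 395--400.

\bibitem[BS20]{BS20}
M.~Behrens and J.~Shah, \emph{$C_2$-equivariant stable homotopy from real motivic
stable homotopy}, Ann. K-Theory \textbf{5} (2020), 411--464.

\bibitem[Eck43]{Eck43}
B.~Eckmann, \emph{Gruppentheoretischer Beweis des Satzes von Hurwitz--Radon \"uber
die Komposition quadratischer Formen},
Comment. Math. Helv. \textbf{15} (1943), 358--366.

\bibitem[GLL$^+$26]{GLL26}
M.~Guo, G.~Li, Y.~Lu, S.~Ma, Y.~Wu, Z.~Xu, A.~J. Yang, and S.~Zhang,
\emph{A Hurewicz theorem for $RO(C_2)$-graded equivariant homology governed by
vector fields on spheres}, arXiv:2605.26334, 2026.

\bibitem[HK01]{HK01}
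P.~Hu and I.~Kriz, \emph{Real-oriented homotopy theory and an analogue of the
Adams--Novikov spectral sequence}, Topology \textbf{40} (2001), 317--399.

\bibitem[Jam59]{Jam59}
I.~M. James, \emph{Spaces associated with Stiefel manifolds},
Proc. London Math. Soc. (3) \textbf{9} (1959), 115--140.

\bibitem[Lan69]{Lan69}
P.~S. Landweber, \emph{On equivariant maps between spheres with involutions},
Ann. of Math. (2) \textbf{89} (1969), 125--137.

\bibitem[Lan73]{Lan73}
P.~S. Landweber, \emph{Annihilator ideals and primitive elements in complex
bordism}, Illinois J. Math. \textbf{17} (1973), 273--284.

\bibitem[LMS86]{LMS86}
L.~G. Lewis, Jr., J.~P. May, and M.~Steinberger,
\emph{Equivariant stable homotopy theory},
Lecture Notes in Math. 1213, Springer, 1986.

\bibitem[LWX25]{LWX25}
W.~Lin, G.~Wang, and Z.~Xu, \emph{On the last Kervaire invariant problem},
arXiv:2412.10879.

\bibitem[Ma26]{Ma26}
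S.~Ma, \emph{The Borel and genuine $C_2$-equivariant Adams spectral sequences},
to appear in Algebr. Geom. Topol., arXiv:2208.12883.

\bibitem[Mil81]{Mil81}
H.~R. Miller, \emph{On relations between Adams spectral sequences, with an
application to the stable homotopy of a Moore space},
J. Pure Appl. Algebra \textbf{20} (1981), 287--312.

\bibitem[Rav86]{Rav86}
D.~C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres},
Pure and Applied Mathematics 121, Academic Press, 1986.

\bibitem[Woo73]{Woo73}
L.~M. Woodward, \emph{Vector fields on spheres and a generalization},
Quart. J. Math. Oxford (2) \textbf{24} (1973), 357--366.

\end{thebibliography}

\end{document}
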